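\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\calX}{\mathcal X}
\newcommand{\calF}{\mathcal F}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\tmix}{t_{\mathsf{mix}}}
\newcommand{\atmix}{t^\sharp}
\newcommand{\tv}[1]{\left\|#1\right\|_{\mathsf{TV}}}
\newcommand{\ind}{\mathbf 1}
\DeclareMathOperator{\tr}{tr}

\title{Estimating the Average-Mixing Time\\ before the Chain Has Visited Its States}
\author{Claude}
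\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Known guarantees for estimating the mixing time of a Markov chain from one trajectory require a sample at least as large as the state space, or an entropic surrogate for it. We replace the number of states by two dynamical quantities: the time needed to hit an independent short path, and the size of the memory that the chain keeps along such a path. They govern the cost of estimating the average-mixing time to any fixed relative precision, for every ergodic chain on a countable space, reversible or not. Lower bounds show that the resulting rate is minimax optimal up to logarithms. The rate can be polynomially smaller than the number of states.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $X_1,\dots,X_n$ be a stationary trajectory of an unknown ergodic Markov chain on a countable set $\calX$. Its average-mixing time $\atmix(\xi)$ is the first lag at which two observations are within total variation distance $\xi$ of being independent. This lag controls the decoupling arguments used to handle dependent data, so one would like to learn it from the data.

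Wolfer and Alquier \cite{WA} showed that this is possible with
\begin{equation}\label{eq:WA}
n=\widetilde O\big(\tmix\,|\calX|^2\big),
\end{equation}
where $\tmix$ is the worst-case mixing time. On infinite spaces they replace $|\calX|^2$ by an entropic term $\mathcal J$, which must be finite. Judd and Esposito \cite{JE} have since exhibited chains on which $\tmix\mathcal J/\log\mathcal J$ observations are necessary. The average-mixing time was brought into this problem in order to handle very large state spaces, and these results might suggest that the aim is out of reach.

We show that the number of states is not the right measure of difficulty. An observer does not have to recognize the current state. It is enough to recognize one state on the path that the chain follows during a small fraction of its mixing time. A long path is much easier to hit than a point, and we prove that one such contact retains almost all the dependence that matters near the mixing time.

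\subsection{Related work}

\subsubsection{Estimation from a single trajectory}
The relaxation time can be estimated from $\widetilde O(\tmix/\pi_\star)$ observations, where $\pi_\star\le 1/|\calX|$ is the least stationary mass \cite{HKLPSW,WK}. This gives $\tmix$ within a factor of order $\log(1/\pi_\star)$. A constant factor is obtained from $\widetilde O(|\calX|\tmix/\pi_\star)$ observations in \cite{W}. For the average-mixing time, studied in \cite{MS}, the closest works are \cite{WA,JE}. Low-rank and block chains are treated in \cite{ZW,SPY}, where the aim is to recover the kernel or the blocks. All the mixing-time guarantees just listed need a trajectory that visits most of the stationary mass.

\subsubsection{Collisions and intersections}
When the chain can be restarted, collisions between endpoints give sublinear tests of mixing \cite{BFRSW,BM}. Ben-Hamou, Oliveira and Peres \cite{BOP} showed that intersections of whole paths are more efficient. They estimate the $\ell_2$ mixing time from a given vertex of an undirected graph, using restarts, observed degrees and a known number of edges. The idea of using intersections for inference is theirs. Our setting has none of this side information, the distance is total variation, and the chain need not be reversible. We use a contact to splice two paths, and do not count intersections. The spectral sum $Q$ below, and the second-moment computation behind it, come from the study of intersection times in \cite{PSSS}.

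\subsubsection{Tools taken from elsewhere}
We use rejection sampling from a shared codebook \cite{HJMR} and correlated sampling \cite{KT}. The first lower bound follows the second-moment method for block models \cite{MNS}. The second uses moment matching as in \cite{WY}, applied to a chain that jumps rarely as in \cite{JE}.

\subsection{Main contributions}

Write $t$ for the average-mixing time and let $\ell$ be a small fraction of $t$. Two quantities describe the chain at this scale (Definition~\ref{def:par}). The \emph{contact time} $\tau$ is the time the chain needs to hit an independent path of $\ell$ steps. The \emph{memory size} $r$ is, roughly, a high quantile of the density $P^\ell(X_0,X_\ell)/\pi(X_\ell)$. Put $m\asymp1+\tau/t$. For this summary, assume that the average-mixing times at different fixed thresholds are comparable. The theorems do not need this assumption.

\subsubsection{The minimax rate}
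The trajectory length needed to estimate the average-mixing time to relative precision $\eps$ is
\begin{equation}\label{eq:rate}
\widetilde\Theta\Big(t\,\big(m+r\min\{r,m\}\big)\Big).
\end{equation}
When $r\le m$, this is $\widetilde\Theta(\tau+tr^2)$. The upper bound (Theorem~\ref{thm:main}) holds for every ergodic countable chain. It is attained by one estimator, which knows nothing about the chain and only compares observations for equality. The lower bound (Theorem~\ref{thm:lower}) holds for all $m$ and all $r\le tm$. The rate \eqref{eq:WA} is the extreme case in which both $m$ and $r$ are of order $|\calX|$. If a factor of the order of the entropy of $\pi$ is tolerated, the same estimator succeeds with no memory term (Theorem~\ref{thm:log}).

\subsubsection{Estimation from a sublinear sample}
For the lazy walk on the torus $\bbZ_L^D$, the bound \eqref{eq:WA} is $L^{2D+2}$ and spectral methods need $L^{D+2}$ observations. Our estimator needs $O(L^2\log L)$ observations when $D\le4$, and $O(L^{D-2})$ when $D\ge5$. Thus for $D\ge3$ it finds the mixing time to any fixed relative precision after seeing a vanishing fraction of the states. The same holds on the hypercube.

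\subsection{Notation and setting}

The kernel $P$ is irreducible, aperiodic and positive recurrent. Its stationary law is $\pi$, its time reversal is $P^*$, and $(X_i)_{i\in\bbZ}$ is the stationary chain. We write $[k]=\{1,\dots,k\}$ and
\[
\beta(s)=\sum_{x}\pi(x)\tv{P^s(x,\cdot)-\pi},\qquad \atmix(\xi)=\min\{s\ge1:\beta(s)\le\xi\}.
\]
The sequence $\beta$ decreases to zero. By the Markov property, $\beta(s)$ is also the total variation distance between the joint law of $(X_i)_{i\le0}$ and $(X_i)_{i\ge s}$ and the product of their laws. For $\phi:\calX^2\to\{0,1\}$, let
\[
\Gamma_u(\phi)=\E\,\phi(X_0,X_u)-(\pi\otimes\pi)(\phi),\qquad\text{so that}\qquad \beta(u)=\max_\phi\Gamma_u(\phi).
\]
Throughout, we fix a threshold $\xi\in(0,1)$, a tolerance $0<\eps<\min\{\xi,1-\xi\}$ and a confidence parameter $\delta\in(0,1)$. We set
\[
\eta=(\eps\delta/200)^2,\qquad T=\atmix(\eta).
\]
The letter $C$ denotes constants that depend only on $\eps$ and $\delta$. In Theorems~\ref{thm:main} and~\ref{thm:log} they are polynomial in $1/(\eps\delta)$.

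\subsection{Outline}
Section~\ref{sec:par} introduces the two parameters and the lemmas that explain their roles. Section~\ref{sec:est} defines the estimator and states the upper and lower bounds. Section~\ref{sec:ex} specializes them. Complete proofs are in Appendix~\ref{sec:proofs}.

\section{The contact time and the memory size}\label{sec:par}

\begin{definition}\label{def:par}
Let $\ell\ge0$ be an integer and let $Y$ be an independent copy of $X$. Define
\begin{align*}
\tau_\ell&=\min\Big\{n\ge1:\ \Prob\big(\{Y_0,\dots,Y_{n-1}\}\cap\{X_0,\dots,X_\ell\}=\emptyset\big)\le\eta\Big\},\\
r_\ell&=\min\Big\{r\in\{1,2,\dots\}:\ \sum_{x,y}\pi(x)\big(P^\ell(x,y)-r\pi(y)\big)_+\le\eta\Big\},\\
m_\ell&=\min\big\{|\calX|,\ 1+\lceil\tau_\ell/(\ell+1)\rceil\big\}.
\end{align*}
\end{definition}

These quantities are finite for every ergodic chain, by recurrence and dominated convergence. They do not change when $P$ is replaced by $P^*$.

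\begin{proposition}\label{prop:par}
Suppose that $|\calX|=d<\infty$.
\begin{enumerate}
\item For every $P$, \ $\tau_\ell\le\lceil d/\eta^2\rceil\,\atmix(\eta/2)$ \ and \ $r_\ell\le\lceil d/(4\eta)\rceil$.
\item If $P$ is reversible with eigenvalues $1=\lambda_1>\lambda_2\ge\dots\ge\lambda_d$, then
\[
\tau_\ell\le1+\frac{4Q}{\eta(\ell+1)},\qquad r_\ell\le\Big\lceil\frac{\tr P^{2\ell}}{4\eta}\Big\rceil,\qquad\text{where } Q=\sum_{j\ge2}\frac1{(1-\lambda_j)^2}.
\]
\end{enumerate}
\end{proposition}

\subsection{Splicing at a contact}

Given a window $(A_0,\dots,A_\ell)$ and a reference path $(Y_j)_{j\ge0}$, let
\begin{equation}\label{eq:contact}
\begin{gathered}
J=\min\{j:Y_j\in\{A_0,\dots,A_\ell\}\},\qquad I=\min\{i:A_i=Y_J\},\\
K=\lceil J/(\ell+1)\rceil,\qquad U=I+K(\ell+1)-J,\qquad W=Y_{K(\ell+1)}.
\end{gathered}
\end{equation}
We call $(K,U)$ the \emph{label} of the window and $W$ its \emph{anchor}. Note that $0\le U\le2\ell$. Following $A$ until the contact, and $Y$ afterwards, leads to $W$ at time $U$.

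The anchor does not have the law of $A_U$, because $I$ is not a stopping time for $A$. Maximal inequalities show that it is nevertheless a good substitute.

\begin{lemma}[Splicing]\label{lem:splice}
Let $A$ and $Y$ be independent $P$-chains with arbitrary initial laws.
\begin{enumerate}
\item If $g_0,\dots,g_{2\ell}\ge0$ satisfy $g_j\ge Pg_{j+1}$, then $\E\sqrt{g_U(W)}\le2\sqrt{\E g_0(A_0)}$.
\item If $h_0,\dots,h_{2\ell}$ are bounded and satisfy $h_j=Ph_{j+1}$, then
\[
\E|h_U(W)-h_0(A_0)|\le2\sqrt{\E h_{2\ell}(A_{2\ell})^2-\E h_0(A_0)^2}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Given $A$, the time $J$ is a finite stopping time for $Y$. Hence, given $A$ and $Y_0,\dots,Y_J$, the anchor has law $P^{U-I}(A_I,\cdot)$. The conditional mean of $g_U(W)$ is therefore at most $g_I(A_I)\le G=\max_jg_j(A_j)$. The sequence $g_j(A_j)$ is a nonnegative supermartingale, so $\Prob(G>z)\le\mu/z$ with $\mu=\E g_0(A_0)$. By Jensen's inequality,
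\[
\E\sqrt{g_U(W)}\le\E\sqrt G\le\int_0^\infty\min\{1,\mu/z^2\}\,dz=2\sqrt\mu .
\]
For the second claim, condition on $A_0=x$ and apply the first claim to $g_j=P^{2\ell-j}(h_{2\ell}-h_0(x))^2$. This function dominates $(h_j-h_0(x))^2$. Then average over $x$ using Jensen's inequality.
\end{proof}

A $[0,1]$-valued martingale has total variance at most one. So the right-hand side of the second claim is small for most windows in a long time interval.

\subsection{Compressing the memory}

Let $\psi(x)=\sum_y(P^\ell(x,y)-r_\ell\pi(y))_+$. By definition, $\pi(\psi)\le\eta$.

\begin{lemma}[Compression]\label{lem:quant}
There is a random map $q:\calX\to\calX$, whose image has at most $\lceil r_\ell\log(1/\eta)\rceil$ points, such that for every $x$ the law of $q(x)$ is within total variation distance $\psi(x)+\eta$ of $P^\ell(x,\cdot)$.
\end{lemma}

\begin{proof}
Put $r=r_\ell$ and $k=\lceil r\log(1/\eta)\rceil$. Draw $(y_c,\zeta_c)_{c\le k}$ independently from $\pi\otimes\mathrm{Unif}[0,1]$. Let $q(x)$ be the first $y_c$ with $\zeta_c\,r\pi(y_c)\le P^\ell(x,y_c)$, and let $q(x)=y_1$ if there is none. Each trial succeeds with probability at most $1/r$, so
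\[
\Prob(q(x)=y)\ge\frac{\min\{P^\ell(x,y),r\pi(y)\}}r\sum_{c=0}^{k-1}\Big(1-\frac1r\Big)^c\ge(1-\eta)\min\{P^\ell(x,y),r\pi(y)\}.
\]
The right-hand side is at most $P^\ell(x,y)$, and its sum over $y$ is $(1-\eta)(1-\psi(x))$.
\end{proof}

\section{Estimation from a single trajectory}\label{sec:est}

\subsection{The estimator}

The estimator looks for the largest lag at which it can exhibit a test, or \emph{witness}, that separates the joint law of two labels from the product law.

\textbf{Segments.} Put $N=\lfloor n/11\rfloor$. Cut the trajectory into eleven consecutive segments of length $N$ and keep the six odd-numbered ones. Call them $Y^-,Y^+,V,V',Z,Z'$, with $Y^-$ read backwards, and index each from $0$.

\textbf{Labels.} For a window length $\ell$, let $\Lambda_i^+(V)$ be the label of $(V_i,\dots,V_{i+\ell})$ against $Y^+$. Let $\Lambda^-_i(V)$ be the label of $(V_i,V_{i-1},\dots,V_{i-\ell})$ against $Y^-$. If there is no contact, set $K=\infty$.

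\textbf{Witnesses.} The class $\calF(\ell,M,k,k')$ consists of the functions
\begin{equation}\label{eq:witness}
F\big((K^-,U^-),(K^+,U^+)\big)=\frac1{\ell+1}\sum_{o=0}^{\ell}\Phi\Big(e^-\big(c^-(K^-),U^-+\ell-o\big),\ e^+\big(c^+(K^+),U^++o\big)\Big),
\end{equation}
with $F=0$ unless $K^-,K^+<M$. Here
\[
c^\pm:\{0,\dots,M-1\}\to[k],\qquad e^\pm:[k]\times\{0,\dots,3\ell\}\to[k'],\qquad\Phi:[k']^2\to\{0,1\}
\]
are arbitrary. For a lag $s$, the score of $F$ at position $i$ is
\[
D_i(F;V,V')=F\big(\Lambda_i^-(V),\Lambda^+_{i+s}(V)\big)-F\big(\Lambda_i^-(V),\Lambda^+_{i+s}(V')\big).
\]

\textbf{Fitting and validation.} Put $B_0=\lceil32\eps^{-2}\log(8n^5/\delta)\rceil$ and $N_0=\lfloor N/(2B_0)\rfloor$. A \emph{candidate} is a tuple of integers $(s,\ell,M,k,k')$ with $s,M,k,k'\in[n]$, $\ell\ge0$ and $s+2\ell\le N_0$. For each candidate:
\begin{enumerate}
\item choose $\widehat F\in\calF(\ell,M,k,k')$ to maximize the mean of $D_i(F;V,V')$ over $\ell\le i<N-s-\ell$;
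\item accept the candidate if the mean of $D_i(\widehat F;Z,Z')$ over $i=2jN_0+\ell$, $0\le j<B_0$, exceeds $\xi$.
\end{enumerate}
The estimate $\widehat t$ is one plus the largest $s$ among accepted candidates. If no candidate is accepted, $\widehat t=1$.

\subsection{Upper bounds}

\begin{theorem}[Sharp estimation]\label{thm:main}
Let $P$ be any ergodic kernel on a countable space, and let $\ell\ge0$ be any integer. If
\begin{equation}\label{eq:main}
n\ge C\Big[\tau_\ell+T\,m_\ell\log(2r_\ell)+T\,r_\ell\min\{r_\ell,m_\ell\}\log(2r_\ell T)\Big],
\end{equation}
then, with probability at least $1-\delta$,
\[
\atmix(\xi+\eps)-5\ell/\eta\ \le\ \widehat t\ \le\ \atmix(\xi-\eps).
\]
\end{theorem}

The parameter $\ell$ appears only in the analysis. Taking $\ell=0$ gives a band of the kind considered in \cite{WA}. Taking $\ell=\lfloor\eps\eta\,\atmix(\xi+\eps)/5\rfloor$ gives relative precision:
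\begin{equation}\label{eq:band}
(1-\eps)\,\atmix(\xi+\eps)\le\widehat t\le\atmix(\xi-\eps).
\end{equation}

\begin{proof}[Proof sketch]
Every witness has expected score at most $\beta(s)$, so validation prevents overestimation. Conversely, Lemma~\ref{lem:splice} transfers an optimal test for $(X_0,X_u)$ to the anchors of two windows at a slightly smaller lag. Lemma~\ref{lem:quant} then puts this test in the form \eqref{eq:witness}. The phases $U^\pm$ cannot be discarded for a nonreversible chain. However, the average over $o$ turns each observation into a partial permutation matrix, and matrix concentration then reduces the cost of the phases to a logarithm.
\end{proof}

\begin{theorem}[Estimation within an entropy factor]\label{thm:log}
Let $t=\atmix(\xi+\eps)$. Suppose that the mutual information between $X_0$ and $X_{\lfloor t/2\rfloor}$ is at most $\mathsf H-1<\infty$; one plus the entropy of $\pi$ is a valid choice of $\mathsf H$ when it is finite. Put $\ell=\lfloor\eta^2t/(60\mathsf H)\rfloor$. If $n\ge C[\tau_\ell+Tm_\ell\log(2m_\ell T)]$, then, with probability at least $1-\delta$,
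\[
\frac{\eta}{12\,\mathsf H}\,\atmix(\xi+\eps)\le\widehat t\le\atmix(\xi-\eps).
\]
\end{theorem}

\begin{remark}[Non-stationary start]
If the chain starts from a law $\mu$, observe $2n$ states and discard the first $n$. The failure probability in both theorems increases by at most $\tv{\mu P^n-\pi}$.
\end{remark}

\subsection{Lower bounds}

In this subsection $\xi=1/4$, $\eps=1/20$ and $\delta=1/4$. For positive integers $t,m,r$, put $\ell=\lfloor\eps\eta t/5\rfloor$. Let $\mathcal C(t,m,r)$ be the class of finite ergodic chains with
\[
\atmix(\xi+\eps)\ge t,\qquad T\le C_0t,\qquad\tau_\ell\le C_0tm,\qquad r_\ell\le C_0r,
\]
where $C_0$ is a sufficiently large absolute constant. Let $n_\star(t,m,r)$ be the least $n$ for which some estimator satisfies \eqref{eq:band} with probability at least $3/4$ on every chain in the class. The estimator may know $\calX$, $t$, $m$ and $r$.

\begin{theorem}[Minimax rate]\label{thm:lower}
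There are absolute constants $c,C,t_0>0$ such that, for all $t\ge t_0$, $m\ge1$ and $1\le r\le tm$,
\[
c\,t\Big(m+\frac{r\min\{r,m\}}{\log(2r)}\Big)\le n_\star(t,m,r)\le C\,t\Big(m\log(2r)+r\min\{r,m\}\log(2rt)\Big).
\]
The lower bound holds for chains with uniform stationary law. When $r\le m$, it holds for reversible ones.
\end{theorem}

\begin{proof}[Proof sketch]
For the first term, hide a bisection that the chain crosses about once every $t$ steps. Before time $ctm$ the trajectory looks independent. For the second term, let the chain run along directed cycles and jump between them about once every $t$ steps. Moment matching conceals whether the jumps are spread out or sparse.
\end{proof}

\section{Consequences for different state spaces}\label{sec:ex}

\subsection{Countable spaces}
The right-hand side of \eqref{eq:main} is finite for every ergodic chain. No tail condition on $\pi$ and no summability condition on $\beta$ is needed. For example, the Chebyshev-type birth-and-death chain discussed in \cite{WA} has $\pi(x)\asymp x^{-2}$. Its entropic term $\mathcal J$ is infinite, yet Theorem~\ref{thm:main} applies.

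\subsection{Finite spaces}
With $\ell=0$, Proposition~\ref{prop:par} shows that $C\,\atmix(\eta/2)\,d^2\log(2dT)$ observations suffice on $d$ states. This recovers \eqref{eq:WA} at fixed accuracy and confidence. For reversible chains, the second part of the proposition gives a purely spectral bound.

\begin{corollary}\label{cor:rev}
Let $P$ be finite and reversible. Put $t=\atmix(\xi+\eps)$ and $\varrho=\tr P^{2\lfloor\eps\eta t/5\rfloor}$. Then \eqref{eq:band} holds with probability at least $1-\delta$ when
\[
n\ge C\,T\Big[\Big(1+\frac Q{t^2}\Big)\log(2\varrho)+\varrho^2\log(2\varrho T)\Big].
\]
\end{corollary}

\subsection{Transitive chains}
For transitive chains, average and worst-case mixing times coincide, so $\widehat t$ estimates the usual mixing time. The mixing times and spectra used below are standard \cite{LP}.

\begin{example}[Tori]
For the lazy walk on $\bbZ_L^D$ with $D$ fixed, $t\asymp T\asymp L^2$. The gaps $1-\lambda$ are of order $|j|^2/L^2$, for $j\in\bbZ^D\cap(-L/2,L/2]^D$. Hence $\varrho=O(1)$. Also $Q$ is of order $L^4$, $L^4\log L$ or $L^D$, according as $D\le3$, $D=4$ or $D\ge5$. Corollary~\ref{cor:rev} gives $n=O(L^2\log L)$ for $D\le4$, and $n=O(L^{D-2})$ for $D\ge5$.
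\end{example}

\begin{example}[Hypercube]
For the lazy walk on $\{0,1\}^D$, we have $t\sim T\sim\frac12D\log D$. The eigenvalue $1-j/D$ has multiplicity $\binom Dj$. Hence $Q=O(2^D)$ and $\log\varrho\le D^{1-a}$ for large $D$, where $a=a(\eps,\delta)>0$. So $n=O(2^D/D^a)$ suffices.
\end{example}

\section{Conclusion}

The cost of learning the average-mixing time has two sources: recognizing where the chain is, and resolving what it remembers. The rate \eqref{eq:rate} accounts for both, and neither is governed by the number of states.

Several questions remain. Our optimality statement is minimax over the classes $\mathcal C(t,m,r)$, and we do not claim it for each individual chain. The fitting step is an exhaustive search, and we have not found an efficient substitute. The dependence on $\eps$ and $\delta$ is not optimized. Finally, as in \cite{WA}, the sufficient length depends on the unknown chain, so the procedure does not tell the user when to stop.

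\appendix
\section{Proofs}\label{sec:proofs}

We use two standard results.

\emph{Berbee's coupling} \cite{Be}. Take blocks of a stationary chain such that each block starts at least $T$ steps after the previous one ends. They can be coupled with independent blocks having the same marginal laws, so that each block differs from its copy with probability at most $\beta(T)$. For two independent copies of the chain run side by side, the bound is $2\beta(T)$.

\emph{Matrix Rademacher series} \cite[Theorem~4.1.1]{Tr}. Let $S_i$ be fixed $p\times p$ matrices with $\|\sum_iS_iS_i^\top\|\le v$ and $\|\sum_iS_i^\top S_i\|\le v$. If the $\varsigma_i$ are independent uniform signs, then $\E\|\sum_i\varsigma_iS_i\|\le\sqrt{2v\log(2p)}$.

\subsection{Proof of Proposition~\ref{prop:par}}

Since $(z-r)_+\le z^2/(4r)$, the sum that defines $r_\ell$ is at most
\[
\frac1{4r}\sum_{x,y}\frac{\pi(x)P^\ell(x,y)^2}{\pi(y)}.
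\]
The double sum is at most $d$, because $\pi(x)P^\ell(x,y)\le\pi(y)$. Under reversibility it equals $\tr P^{2\ell}$.

Observe $Y$ at $B=\lceil d/\eta^2\rceil$ times spaced $\atmix(\eta/2)$ apart, and let $\widehat\pi$ be the empirical law. The probability of missing $X_0$ is at most $\E\tv{\widehat\pi-\pi}$. By Berbee's coupling, this is at most $\eta/2+\frac12\sqrt{d/B}\le\eta$.

In the reversible case, consider
\[
S=\frac1{n(\ell+1)}\sum_{i=0}^\ell\sum_{j=0}^{n-1}\frac{\ind\{X_i=Y_j\}}{\pi(X_i)}.
\]
Then $\E S=1$. By reversibility, $\E S^2$ is the mean of $\tr P^{|i-i'|+|j-j'|}$ over $i,i',j,j'$. Thus
\[
\operatorname{Var}S=\sum_{k\ge2}a_k(\ell+1)\,a_k(n),\qquad 0\le a_k(n)=\frac1{n^2}\sum_{j,j'<n}\lambda_k^{|j-j'|}\le\frac2{n(1-\lambda_k)}.
\]
Chebyshev's inequality gives $\Prob(S=0)\le4Q/(n(\ell+1))$. \qed

\subsection{Existence of a good witness}

In this subsection and the next two, we treat the six segments as independent stationary paths. When $N\ge T$, this changes the law of the data by at most $5\eta$ in total variation. For a lag $s$, put
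\[
\Delta(F)=\E[D_i(F;V,V')\mid Y^-,Y^+].
\]
One label depends only on times up to $i$, and the other only on times from $i+s$ onwards. Therefore
\begin{equation}\label{eq:sound}
\Delta(F)\le\beta(s)\qquad\text{for every witness }F.
\end{equation}
Let $M=1+\lceil\tau_\ell/(\ell+1)\rceil$. The time $J$ in \eqref{eq:contact} is the first visit of the reference path to some state. So, given $Y^\pm$, each of $K^\pm$ takes at most $m_\ell$ values below $M$. We call these values \emph{attainable}.

\begin{proposition}\label{prop:approx}
Let $N\ge\tau_\ell$, let $u>5\ell/\eta$ be an integer, and let $\phi:\calX^2\to\{0,1\}$. Assume one of the following.
\begin{enumerate}
\item[(a)] $k'=\lceil r_\ell\log(1/\eta)\rceil$ and $k=\min\{k',m_\ell\}$.
\item[(b)] $\phi(x,y)=\Phi(f^-(x),f^+(y))$ for some $f^\pm:\calX\to[k']$, and $k=m_\ell$.
\end{enumerate}
Then there is a deterministic lag $s\in[u-5\ell/\eta,\,u]$ such that
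\[
\E\Big(\Gamma_u(\phi)-\max_{F\in\calF(\ell,M,k,k')}\Delta(F)\Big)_+\le25\sqrt\eta .
\]
\end{proposition}

\begin{proof}
Extend $Y^\pm$ to infinite paths, so that contacts always exist. Let $X$ be independent of $Y^\pm$. We consider two cases: $X'=X$, and $X'$ an independent copy of $X$. Define
\[
H_{i,j}(x,y)=\sum_{x',y'}(P^*)^i(x,x')\,P^j(y,y')\,\phi(x',y').
\]
Let $R=\lceil1/\eta\rceil$, and let $a$, $b$ and $o$ range over
\[
a\in\{6\ell+2\ell i:0\le i<R\},\qquad b\in\{u-6\ell-2\ell i:0\le i<R\},\qquad o\in\{0,\dots,\ell\}.
\]
Then $u\ge b-a\ge u-(4R+8)\ell\ge u-5\ell/\eta>0$. Let $(J^-,K^-,U^-,W^-)$ come from the window $(X_a,\dots,X_{a-\ell})$ and $Y^-$. Let $(J^+,K^+,U^+,W^+)$ come from $(X'_b,\dots,X'_{b+\ell})$ and $Y^+$. Put
\[
\mathsf A_o=H_{a+o,\;u-b-o}(X_a,X'_b),\qquad \mathsf B_o=H_{a+o-U^-,\;u-b-o-U^+}(W^-,W^+).
\]
By the Markov property, $\E\mathsf A_o=\E\phi(X_{-o},X'_{u-o})$. So the difference between the values of $\E\mathsf A_o$ in the two cases is $\Gamma_u(\phi)$. Also $\mathsf A_o$ is independent of $Y^\pm$.

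\emph{Step 1: replacing states by anchors.} Given $X'_b$, the sequence $(X_{a-j})_{j\ge0}$ is a $P^*$-chain. Apply Lemma~\ref{lem:splice}(2) conditionally, with $h_j=H_{a+o-j,\,u-b-o}(\cdot,X'_b)$, and use Jensen's inequality. This gives
\[
\E\big|H_{a+o-U^-,\,u-b-o}(W^-,X'_b)-\mathsf A_o\big|\le2\sqrt{v^-},
\]
where $v^-=\chi(a-2\ell)-\chi(a)$ and $\chi(a)=\E H_{a+o,\,u-b-o}(X_a,X'_b)^2\in[0,1]$. For fixed $b$ and $o$, the sum of $v^-$ over $a$ telescopes and is at most $1$.

Given $(U^-,W^-)$, the sequence $(X'_{b+j})_{j\ge0}$ is a $P$-chain independent of $Y^+$. The same lemma gives
\[
\E\big|\mathsf B_o-H_{a+o-U^-,\,u-b-o}(W^-,X'_b)\big|\le2\sqrt{v^+},
\]
where $v^+=\chi'(b+2\ell)-\chi'(b)$ and $\chi'(b)=\E H_{a+o-U^-,\,u-b-o}(W^-,X'_b)^2$. For fixed $a$ and $o$, the sum of $v^+$ over $b$ is at most $1$.

In each case, the mean of $\E|\mathsf B_o-\mathsf A_o|$ over $(a,b,o)$ is thus at most $4/\sqrt R\le4\sqrt\eta$. Fix $(a,b)$ such that the mean over $o$, summed over the two cases, is at most $8\sqrt\eta$. Put $s=b-a$. With
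\[
z^-=U^-+\ell-o,\qquad z^+=U^++o,\qquad L^-=a+\ell,\qquad L^+=u-b,
\]
we have $0\le z^\pm\le3\ell$, $L^\pm\ge6\ell$, and
\[
\mathsf B_o=H_{L^--z^-,\;L^+-z^+}(W^-,W^+).
\]

\emph{Step 2: compression, under (a).} We describe the future side. Draw $\rho$ uniformly from $\{0,\dots,\ell\}$. Given $\rho$, draw independent random maps $f$ and $f_z$, for $0\le z\le3\ell$, with
\[
f(y)\sim P^\rho(y,\cdot),\qquad f_z(y)\sim P^{L^+-z-\rho-2\ell}(y,\cdot).
\]
Draw two further independent maps $q,q'$ from Lemma~\ref{lem:quant}, and set $G^+_z=q'\circ f_z\circ q\circ f$. Replace first $q$, and then $q'$, by an exact $P^\ell$ step. This shows that the law of $G_z^+(y)$ is within total variation distance
\[
\frac1{\ell+1}\sum_{i=0}^\ell P^i\psi(y)+P^{L^+-z-\ell}\psi(y)+2\eta
\]
of $P^{L^+-z}(y,\cdot)$. At $z=z^+$ and $y=W^+$, this is at most $g_{U^+}(W^+)+2\eta$, where
\[
g_j=\frac1{\ell+1}\sum_{i=0}^{3\ell-j}P^i\psi+P^{L^+-o-\ell-j}\psi,\qquad0\le j\le2\ell .
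\]
We have $g_j\ge Pg_{j+1}$ and $\pi(g_0)\le4\eta$. Total variation distances are at most one, and $\min\{1,g\}\le\sqrt g$. So Lemma~\ref{lem:splice}(1) bounds the expected distance by $4\sqrt\eta+2\eta$.

Construct $G^-_z$ independently in the same way, with $P^*$, $L^-$ and $\ell-o$ in place of $P$, $L^+$ and $o$. Consider the function of the labels
\begin{equation}\label{eq:randomF}
F=\frac1{\ell+1}\sum_{o=0}^\ell\phi\Big(G^-_{z^-}\big(Y^-_{K^-(\ell+1)}\big),\ G^+_{z^+}\big(Y^+_{K^+(\ell+1)}\big)\Big),
\end{equation}
set to zero unless $K^\pm<M$. For each realization of the maps and of $Y^\pm$, it agrees on attainable labels with a member of $\calF(\ell,M,k,k')$. Indeed, take $c^+(K)=q\circ f(Y^+_{K(\ell+1)})$, which has at most $\min\{k',m_\ell\}$ values on attainable $K$. Take $e^+(c,z)=q'\circ f_z(c)$, which has at most $k'$ values. Do the same on the past side, and let $\Phi$ be the restriction of $\phi$.

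\emph{Step 2, under (b).} Let $G^\pm_z(y)$ have the exact laws $P^{L^+-z}(y,\cdot)$ and $(P^*)^{L^--z}(y,\cdot)$. Let $c^\pm$ enumerate the attainable values of $K^\pm$, and put $e^\pm(c^\pm(K),z)=f^\pm(G^\pm_z(Y^\pm_{K(\ell+1)}))$. Then \eqref{eq:randomF} is again in the class, with no compression error.

\emph{Step 3: collecting the errors.} Outside an event of probability $2\eta$, we have $J^\pm<\tau_\ell\le N$. Both contacts are then observed, and $K^\pm<M$. Let $\bar F$ be the average of $F$ over the random maps. Summed over the two cases, the expected absolute difference between $\bar F$, evaluated at the observed labels, and $(\ell+1)^{-1}\sum_o\mathsf A_o$ is at most
\[
8\sqrt\eta+2\big[2(4\sqrt\eta+2\eta)+2\eta\big]\le25\sqrt\eta .
\]
Hence $\E|\Delta(\bar F)-\Gamma_u(\phi)|\le25\sqrt\eta$. Finally, $\Delta$ is linear, so its maximum over the class is at least $\Delta(\bar F)$.
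\end{proof}

\subsection{Uniform deviations of witnesses}

\begin{lemma}\label{lem:dev}
Let $\Xi_1,\dots,\Xi_B$ be i.i.d.\ pairs of labels in which each of $K^\pm$ takes at most $m$ values below $M$. Then
\[
\E\max_{F\in\calF(\ell,M,k,k')}\Big|\frac1B\sum_{i}F(\Xi_i)-\E F(\Xi_1)\Big|\le18\sqrt{\frac{\mathcal K}B},\qquad\mathcal K=m\log k+kk'\log\big(6k(\ell+1)\big).
\]
\end{lemma}

\begin{proof}
By symmetrization, the left-hand side is at most twice $\E\max_F|B^{-1}\sum_i\varsigma_iF(\Xi_i)|$. Condition on the sample, and discard the indices with $K_i^-\ge M$ or $K_i^+\ge M$. Fix the maps $c^\pm$ and write $c_i^\pm=c^\pm(K_i^\pm)$.

Consider square matrices indexed by $[k]\times\{0,\dots,3\ell\}$. Let $S_i$ have ones at the positions
\[
\big((c_i^-,U_i^-+\ell-o),\ (c_i^+,U_i^++o)\big),\qquad0\le o\le\ell,
\]
and zeros elsewhere. It has at most one nonzero entry in each row and each column. Moreover $F(\Xi_i)=\langle G,S_i\rangle/(\ell+1)$, where $G=\Phi(e^-(\cdot),e^+(\cdot))$ has entries in $\{0,1\}$ and rank at most $k'$.

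Put $n^\pm(c)=B/k+|\{i:c_i^\pm=c\}|$. Let $D_\pm$ be the diagonal matrix with entry $n^\pm(c)$ at $(c,z)$, so that $\tr D_\pm\le2B(3\ell+1)$. Define
\[
\widetilde G=D_-^{1/2}GD_+^{1/2},\qquad\widetilde S_i=D_-^{-1/2}S_iD_+^{-1/2}.
\]
Then $\langle G,S_i\rangle=\langle\widetilde G,\widetilde S_i\rangle$. The nuclear norm of $\widetilde G$ is at most $\sqrt{k'}$ times its Frobenius norm, hence at most $2B(3\ell+1)\sqrt{k'}$. The matrix $\sum_i\widetilde S_i\widetilde S_i^\top$ is diagonal, and its entry at $(c,z)$ is at most
\[
\sum_{i:\,c_i^-=c}\frac1{n^-(c)\,n^+(c_i^+)}\le\frac kB .
\]
The same bound holds for $\sum_i\widetilde S_i^\top\widetilde S_i$. The matrix Rademacher bound and the duality between nuclear and operator norms give
\[
\E\max_{e^\pm,\Phi}\Big|\frac1B\sum_i\varsigma_iF(\Xi_i)\Big|\le6\sqrt{\frac{2kk'\log(6k(\ell+1))}B}.
\]
Changing one sign changes this maximum by at most $2/B$. It is therefore sub-Gaussian about its mean, with variance proxy $1/B$. There are at most $k^{2m}$ relevant choices of $c^\pm$, so maximizing over them adds at most $2\sqrt{m\log k/B}$. The claim follows because $2\sqrt{72+4}<18$.
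\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

The hypothesis implies $n\ge CT\log(2T)$. For $C$ large, we therefore have $N_0\ge3T$, $N\ge20T$ and $N\ge\tau_\ell$.

\emph{Validation.} Every validation score depends on one of the $B_0$ blocks of $(Z,Z')$ with times in $[2jN_0,(2j+1)N_0]$. These blocks are the same for all candidates. Couple them with independent blocks. By Markov's inequality, at most a fraction $\eps/8$ of the blocks differ from their copies, except with probability $16\eta/\eps$. On that event the coupling changes every validation mean by at most $\eps/4$.

The fitted witnesses are independent of $(Z,Z')$, and there are at most $n^5$ of them. For the independent blocks, Hoeffding's inequality shows that every validation mean is within $\eps/4$ of $\Delta(\widehat F)$, except with probability $2n^5e^{-B_0\eps^2/32}\le\delta/4$. So, outside an event of probability $\delta/4+16\eta/\eps$,
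\begin{equation}\label{eq:valid}
\text{every validation mean is within $\eps/2$ of }\Delta(\widehat F).
\end{equation}
By \eqref{eq:sound}, every accepted lag then satisfies $\beta(s)>\xi-\eps$. Hence $\widehat t\le\atmix(\xi-\eps)$.

\emph{Fitting.} Put $u=\atmix(\xi+\eps)-1<T$. If $u\le5\ell/\eta$, the lower bound follows from $\widehat t\ge1$. Otherwise $u\ge1$, and there is a $\phi$ with $\Gamma_u(\phi)=\beta(u)>\xi+\eps$. In what follows we use only that
\begin{equation}\label{eq:need}
5\ell/\eta<u<T,\qquad\Gamma_u(\phi)\ge\xi+\eps-2\sqrt\eta .
\end{equation}
Take $(s,\ell,M,k,k')$ from Proposition~\ref{prop:approx}(a). It is a candidate, since $s+2\ell\le2T$ and $M,k,k'\le n$.

Let $\widehat\Delta(F)$ be the fitting mean. Split its indices into residue classes modulo $s+2\ell+T\le3T$. Each class has at least $N/(4T)$ terms, and the blocks on which they depend are $T$ steps apart. Condition on $Y^\pm$. In each class, apply Berbee's coupling, and then apply Lemma~\ref{lem:dev} with $m=m_\ell$ to each of the two terms of $D_i$. We obtain
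\[
\E\max_F|\widehat\Delta(F)-\Delta(F)|\le36\sqrt{4T\mathcal K/N}+4\eta .
\]
Since $\ell<T$, we have $\mathcal K\le C[m_\ell\log(2r_\ell)+r_\ell\min\{r_\ell,m_\ell\}\log(2r_\ell T)]$. By \eqref{eq:main}, the last display is at most $\sqrt\eta$. As $\widehat F$ maximizes $\widehat\Delta$, Proposition~\ref{prop:approx} gives
\[
\E\big(\Gamma_u(\phi)-\Delta(\widehat F)\big)_+\le27\sqrt\eta .
\]
By \eqref{eq:need} and Markov's inequality, $\Delta(\widehat F)>\xi+\eps/2$, except with probability
\[
\frac{27\sqrt\eta}{\eps/2-2\sqrt\eta}\le0.28\,\delta .
\]
By \eqref{eq:valid}, the candidate is then accepted, so $\widehat t\ge u+1-5\ell/\eta$. The total failure probability is at most $5\eta+16\eta/\eps+\delta/4+0.28\,\delta<\delta$. \qed

\subsection{Proof of Theorem~\ref{thm:log}}

Let $\mathsf I(v)$ be the mutual information between $X_0$ and $X_v$. It is nonincreasing in $v$.

\begin{lemma}\label{lem:hash}
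Let $u,p,k'\ge1$ and $v\ge0$ be integers with $\mathsf I(v)<\infty$. There are maps $f^\pm:\calX\to[k']$ such that $\phi(x,y)=\ind\{f^-(x)=f^+(y)\}$ satisfies
\[
\Gamma_u(\phi)\ge\beta(v+pu)-\sqrt{2\mathsf I(v)/p}-1/k'.
\]
\end{lemma}

\begin{proof}
Choose $S\in\{v,v+u,\dots,v+(p-1)u\}$ with $\mathsf I(S)-\mathsf I(S+u)\le\mathsf I(v)/p$. By the chain rule, this difference is the expected relative entropy of $P^S(X_u,\cdot)$ with respect to $P^{S+u}(X_0,\cdot)$. By Pinsker's inequality, the expected total variation distance between these two laws is at most $\sqrt{\mathsf I(v)/(2p)}$.

Take a unit Poisson process on $\calX\times[0,1]\times[0,\infty)$. For a law $\mu$, let $\Psi(\mu)$ be the first coordinate of the point $(x,y,w)$ with $y\le\mu(x)$ and least $w$. Then $\Psi(\mu)\sim\mu$ and $\Prob(\Psi(\mu)\ne\Psi(\nu))\le2\tv{\mu-\nu}$. Colour the states independently and uniformly with $k'$ colours. Let $f^-(x)$ be the colour of $\Psi(P^{S+u}(x,\cdot))$, and let $f^+(y)$ be the colour of $\Psi(P^S(y,\cdot))$.

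At $(X_0,X_u)$, the colours agree with probability at least $1-\sqrt{2\mathsf I(v)/p}$. Now let $(x,y)\sim\pi\otimes\pi$. Given $x$, the two sampled states form a coupling of $P^{S+u}(x,\cdot)$ and $\pi$. So the colours agree with probability at most $1-\beta(S+u)+1/k'$. Thus the claimed bound holds on average, and hence for some realization.
\end{proof}

Take $v=\lfloor t/2\rfloor$, $p=\lceil2\mathsf H/\eta\rceil$, $u=\lceil t/(2p)\rceil-1$ and $k'=\lceil\eta^{-1/2}\rceil$. Then $u+1\ge\eta t/(6\mathsf H)\ge10\ell/\eta$. It therefore suffices to show that $\widehat t\ge u+1-5\ell/\eta$, and we may assume $u>5\ell/\eta$.

Since $1\le v+pu<t$, Lemma~\ref{lem:hash} gives a function $\phi$ satisfying \eqref{eq:need}. Repeat the proof of Theorem~\ref{thm:main} with part (b) of Proposition~\ref{prop:approx}. In this case $\mathcal K\le Cm_\ell\log(2m_\ell T)$. \qed

\subsection{Proof of Theorem~\ref{thm:lower}}

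The upper bound is Theorem~\ref{thm:main}. For each term of the lower bound, we construct two priors on chains. Under the two priors, the intervals \eqref{eq:band} are disjoint, while the laws of the trajectory are close. An estimator with success probability $3/4$ would force these laws to be at distance at least $1/2$. Take $t_0$ large enough that $\ell\ge1$.

\subsubsection{The contact term}

Let $d=2t^2m$, and let $\sigma\in\{\pm1\}^d$ be uniform among vectors with zero sum. Put
\[
P_\sigma(x,y)=\frac{1+\lambda\sigma_x\sigma_y}d,\qquad\lambda\in\{e^{-1/(2t)},\ e^{-1/(10t)}\}.
\]
This kernel is symmetric, and $\beta(s)=\lambda^s/2$ for $s\ge1$. Also $r_\ell\le2$ and $Q\le(1-\lambda)^{-2}+d$. By Proposition~\ref{prop:par}, the chain lies in $\mathcal C(t,m,r)$ provided $\atmix(0.3)\ge t$. For the first value of $\lambda$, we have $\beta(t)>0.3$ and $\beta(2t)<0.2$. For the second, $\beta(5t)>0.3$. So both chains are in the class and their intervals are disjoint.

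We compare each mixture with $n$ independent uniform states. The likelihood ratio is $\mathsf L_\sigma=\prod_{i<n}(1+\lambda\sigma_{X_i}\sigma_{X_{i+1}})$. Let $\sigma'$ be an independent copy of $\sigma$, and let $\rho=d^{-1}\sum_x\sigma_x\sigma'_x$. Under the uniform law, $(\sigma_{X_i},\sigma'_{X_i})$ takes the value $(a,a')$ with probability $(1+\rho aa')/4$. Therefore
\[
\E[\mathsf L_\sigma\mathsf L_{\sigma'}\mid\sigma,\sigma']=\E\prod_{i=1}^n(1+\rho\,a_ia'_i),
\]
where $(a_i)$ and $(a'_i)$ are independent stationary symmetric sign chains with one-step correlation $\lambda$.

Expand the product. Subsets of odd size contribute zero. A subset $\{i_1<\dots<i_{2j}\}$ contributes $\rho^{2j}\prod_{l\le j}\lambda^{2(i_{2l}-i_{2l-1})}$. Summing over the odd-numbered indices and over the gaps gives
\[
\E[\mathsf L_\sigma\mathsf L_{\sigma'}\mid\sigma,\sigma']\le\sum_{j\ge0}\frac1{j!}\Big(\frac{n\rho^2\lambda^2}{1-\lambda^2}\Big)^j\le e^{5nt\rho^2}.
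\]
The overlap $\rho$ is the mean of $d/2$ signs drawn without replacement. Hence $\E e^{z\rho}\le e^{z^2/d}$ for all real $z$ \cite{Ho}. Integrating against a Gaussian $z$ gives
\[
\E e^{5nt\rho^2}\le(1-20nt/d)^{-1/2}.
\]
For $n\le tm/200$, the $\chi^2$ divergence of each mixture from the uniform law is below $0.03$. The two mixtures are then within distance $0.2$ of each other. This proves $n_\star>tm/200$.

\subsubsection{The memory term}

If $r$ is bounded, the previous bound suffices. Otherwise put
\[
G=\min\{r,m\},\qquad L=\lfloor r/G\rfloor\le t,\qquad d=GL\in[r/2,r],\qquad\kappa=10^{-3}.
\]
We show that $n_\star\ge c\,tGd/\log d$. All $o(1)$ terms refer to $d\to\infty$, uniformly in the other parameters.

\emph{Two laws with equal moments.} Let $p=\lceil3\log_2d\rceil$ and $\bar\omega=1/\kappa+2p^2/\kappa^2$. Let $x_0,\dots,x_p$ be the extreme points of the Chebyshev polynomial of degree $p$, transplanted to $[1/\kappa,\bar\omega]$. Let $w_i$ be the Lagrange weights for extrapolation to $1$. Thus $f(1)=\sum_iw_if(x_i)$ for every polynomial $f$ of degree at most $p$.

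The weights alternate in sign. So $\sum_i|w_i|$ is the absolute value of the transplanted Chebyshev polynomial at $1$, and
\[
\sum_i|w_i|\le\cosh\big(p\operatorname{arccosh}(1+\kappa/p^2)\big)\le\cosh\sqrt{2\kappa}\le1+2\kappa .
\]
Since $\sum_iw_i=1$, we get $w=\sum_i(w_i)_+\le1+\kappa$. The probability measures
\[
\nu_0=\frac1w\Big(\delta_1+\sum_i(-w_i)_+\delta_{x_i}\Big),\qquad\nu_1=\frac1w\sum_i(w_i)_+\delta_{x_i}
\]
have the same moments up to order $p$. Let $\omega_j$ have law $\nu_j(dx)/x$ on $[1,\bar\omega]$, with the remaining mass at zero. Then $\omega_0$ and $\omega_1$ have mean one and the same moments up to order $p$. Moreover
\[
\E|\omega_0-1|=2\,\E(1-\omega_0)_+\le2\kappa,\qquad\Prob(\omega_1\ne0)\le\kappa .
\]

\emph{The chains.} Under prior $j$, draw weights $\omega_{v,v',\theta}=\omega_{v',v,\theta}$, for $v,v'\in[G]$ and $\theta\in\bbZ_L$. Apart from this symmetry, they are independent copies of $\omega_j$. Consider the continuous-time process $(v_s,z_s)$ on $[G]\times\bbZ_L$ with jumps
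\[
(v,z)\to(v',z+\theta)\quad\text{at rate}\quad\frac{\omega_{v,v',\theta}+\kappa}{10td}.
\]
Jumps that leave the state unchanged are counted as jumps. By the symmetry of the weights, the uniform law is stationary. The observed chain is $X_i=(v_i,z_i+i)$. It is time-homogeneous and ergodic, and it has the same coefficients $\beta$ as the process. It is reversible when $L=1$, and in particular when $r\le m$.

For each $v$, the $d$ weights $\omega_{v,\cdot,\cdot}$ are independent and bounded by $\bar\omega=O(\log^2d)$. By Hoeffding's inequality, the following hold for all $v$ with probability $1-o(1)$.
\begin{itemize}
\item The mean of these weights lies in $[1-\kappa,1+\kappa]$.
\item Under prior $0$, the mean of $|\omega_{v,\cdot,\cdot}-1|$ is at most $3\kappa$.
\item Under prior $1$, at most $2\kappa d$ of them are nonzero.
\end{itemize}
Call such chains \emph{good}. All their total jump rates are at most $(1+2\kappa)/(10t)$.

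\emph{Good chains lie in the class.} The event of no jump gives $\beta(t)\ge e^{-(1+2\kappa)/10}-1/d>0.3$. The state is refreshed uniformly at rate $\kappa/(10t)$, so $T=O(t)$. Since $\pi$ is uniform, $r_\ell\le d\le r$.

Fix $v\in[G]$ and any starting state. With probability at least $\kappa/(20G)$, there is exactly one jump in $[0,2t]$, it occurs before time $t$, and it leads to $v$. The observed chain then visits all of $\{v\}\times\bbZ_L$, because $L\le t$. Hence $\tau_\ell=O(tG)=O(tm)$.

\emph{The intervals are disjoint.} Under prior $0$, couple a good process with the one that is refreshed uniformly at rate $1/(10t)$. They separate at rate at most $4\kappa/(10t)$. Therefore
\[
\beta(17t)\le e^{-1.7}+6.8\kappa<0.2 .
\]
Under prior $1$, consider the event that by time $20t$ there has been no jump, or exactly one jump along a nonzero weight. It has probability at least $e^{-2(1+2\kappa)}(3-2\kappa)>0.4$. It confines the chain to a set of stationary mass at most $2\kappa+1/d$. Hence $\beta(20t)>0.3$. Since $0.95\cdot20t>17t$, the intervals are disjoint.

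\emph{The trajectories are close.} Use the unconditioned priors. Drive the process by independent Poisson clocks, one for each ordered triple $(v,v',\theta)$, which run only while the first coordinate equals $v$. Reveal every clock up to local time $4n/G$. Split each clock into the part due to $\kappa$ and the part due to $\omega$.

The first parts do not depend on the weights. For each independent weight $\omega$, the number of points in the second parts is Poisson with mean $\mu\omega$ or $2\mu\omega$, where $\mu=4n/(10tdG)$. Given these counts, the law of the points does not depend on the weights. Expand the Poisson probabilities as power series and use the equality of moments. The two laws of one count are then within distance
\[
\frac12\sum_{i>p}\frac{(4\mu\bar\omega)^i}{i!}\le\frac12\sum_{i>p}\Big(\frac{4e\mu\bar\omega}p\Big)^i\le2^{-p},
\]
provided $\mu\le p/(8e\bar\omega)$. This holds for $n=\lfloor c\,tGd/\log d\rfloor$ with $c$ small. There are at most $d^2$ independent weights, so the two laws of the revealed clocks are within distance $1/d$.

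These clocks and the initial state determine the trajectory up to time $n$, unless some local time exceeds $4n/G$. The first coordinate is a Markov process with a symmetric generator $\mathcal L$. As quadratic forms, $\mathcal L\le\gamma(\Pi-\mathrm{Id})$, where $\gamma=\kappa/(10t)$ and $\Pi$ is the projection onto constants. Let $E_v$ be the projection onto the coordinate $v$. The largest eigenvalue of $\Pi+\frac12E_v$ is
\[
\tfrac34+\tfrac14\sqrt{1+8/G}\le1+1/G .
\]
The Feynman--Kac formula therefore gives
\[
\E\exp\Big(\frac\gamma2\int_0^n\ind\{v_s=v\}\,ds\Big)\le e^{\gamma n/G}.
\]
So some local time exceeds $4n/G$ with probability at most $Ge^{-\gamma n/G}=o(1)$.

The two laws of the trajectory are thus within distance $o(1)$. This remains true after conditioning both priors on good chains, which completes the proof. \qed

\end{document}
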